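# The fractional Fisher–KPP front uniformly in the order: sharp transition from linear to exponential invasion, and convergence to spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a single large-time asymptotic formula for $u_t+(-\Delta)^\alpha u=f(u)$, uniform in space and in $\alpha\in[\alpha_0,1)$. It connects Bramson's logarithmically delayed front to the exponentially accelerating front. As $\alpha\to1$, it gives the transition time up to $o(1)$ and the transition profile, which closes the window left open by Coulon and Roquejoffre. For fixed $\alpha>1/2$ we locate the accelerating level sets up to an additive $o(1)$. For every $\alpha\in(0,1)$ and compactly supported data, the unrescaled level sets converge to spheres with an explicit centre. This answers a question of Roquejoffre and Tarfulea, and is false for $\alpha=1$.

## 1. Introduction

Let $u=u_\alpha$ solve
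$$u_t+(-\Delta)^\alpha u=f(u)\quad\text{in }(0,\infty)\times\mathbb R^d,\qquad u(0)=u_0,$$
where $0<\alpha<1$. Let $v$ solve $v_t=\Delta v+f(v)$ with the same datum. We assume that $f\in C^2([0,1])$ is concave, $f(0)=f(1)=0$ and $f'(0)=1$. The model case is $f(u)=u-u^2$.

To my knowledge, the best previous results are the following.

**Classical diffusion.** The level sets of $v$ lie at distance $2t-\frac{d+2}2\log t+O(1)$ (Bramson [1], Gärtner [7], Ducrot [5]). Roquejoffre, Rossi and Roussier-Michon [15] showed that the $O(1)$ term converges to a function of the direction. The level sets need not converge to spheres (Rossi [17]).

**Fixed $\alpha<1$.** Cabré and Roquejoffre [3] proved exponential spreading, with rate $1/(d+2\alpha)$ for compactly supported data and $1/(2\alpha)$ for front-like data. Cabré, Coulon and Roquejoffre [2] found the radius up to a constant factor. Roquejoffre and Tarfulea [16] obtained the radius $q_he^{t/(d+2\alpha)}(1+O(e^{-\delta t}))$ for the level $h$. They pointed out that exponentially growing errors might still prevent the true level sets from symmetrizing, and left this open. For front-like data, see also the limit laws for branching Lévy processes in [14].

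**The transition.** Put $\tau=-\log(1-\alpha)$. Coulon and Roquejoffre [4] proved that, as $\alpha\to1$, the speed is $2+o(1)$ for $t<\tau$, and spreading is exponential for $t>C\tau$. They left the interval $[\tau,C\tau]$ open. Hu's recent lattice analogue [10] has the same gap.

This paper describes the solution at all times, including that interval, and settles the symmetrization question.

## 2. Results

### Setting

The datum $u_0$ is Hölder continuous with values in $[0,1]$. For some $r_0\ge1$, it falls in one of two cases.

* **Compact case:** $u_0\not\equiv0$ is supported in $B_{r_0}$. Put $n=d$ and $\ell(x)=|x|$.
* **Step case:** $d=1$, $u_0=1$ on $(-\infty,-r_0]$, and $u_0=0$ on $[r_0,\infty)$. Put $n=0$ and $\ell(x)=x$.

Fix a smooth convex function $\varrho$ with $\varrho(s)=1$ for $s\le\frac12$ and $\varrho(s)=s$ for $s\ge2$. Set
$$r=r(x)=\varrho(\ell(x)),\qquad p=n+2\alpha,\qquad \varepsilon=1-\alpha,\qquad m(t)=2t-\tfrac{d+2}2\log(1+t).$$
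The operator $L=-(-\Delta)^\alpha$ has jump kernel $J(z)=c_\alpha|z|^{-d-2\alpha}$, where
$$c_\alpha=\frac{\alpha4^\alpha\Gamma(\frac d2+\alpha)}{\pi^{d/2}\Gamma(1-\alpha)}=\frac{4\varepsilon}{|B_1|}(1+O(\varepsilon)).$$

Let $\hat u=\int_0^\infty e^{-t}u_\alpha\,dt$ and $\hat v=\int_0^\infty e^{-t}v\,dt$. In the compact case define
$$\kappa_\alpha=c_\alpha\int\hat u,\qquad x_\alpha=\lim_{\rho\to\infty}\frac{\int_{|y|<\rho}y\,\hat u(y)\,dy}{\int\hat u},\qquad \kappa_*=\frac4{|B_1|}\int\hat v .$$
In the step case define
$$\kappa_\alpha=\frac{c_\alpha}{2\alpha},\qquad x_\alpha=\int(\hat u-\mathbf 1_{y<0})\,dy\quad(\alpha>\tfrac12),\qquad \kappa_*=1 .$$
The proofs show that these quantities are finite.

Let $U$ be the critical front: $U''+2U'+f(U)=0$, $U(-\infty)=1$, $U(0)=\frac12$, $U(+\infty)=0$. Let $G:[0,\infty)\to[0,1)$ solve $bG'(b)=f(G(b))$ with $G(0)=0$ and $G'(0)=1$. Then $\Theta(s)=G(e^s)$ solves $\Theta'=f(\Theta)$. In the model case $G(b)=b/(1+b)$.

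The transition profile is the unique solution on $\mathbb R^2$ of
$$W_s=W_{zz}+2W_z+f(W),\qquad \max(U(z),\Theta(s))\le W(s,z)\le U(z)+\Theta(s)\tag{1}$$
with values in $(0,1)$; see Lemma 6. Entire solutions of this kind were introduced by Hamel and Nadirashvili [8]. Define $\Phi$ by $\Phi(U(z),e^s)=W(s,z)$. Then
$$\max(v,G(b))\le\Phi(v,b)\le\min(1,v+G(b)),\tag{2}$$
so $\Phi$ extends continuously to $[0,1]\times[0,\infty]$.

### Statements

**Theorem 1 (uniform asymptotics).** Let
$$\mathcal E(\alpha,t)=\sup_{x\in\mathbb R^d}\Big|u_\alpha(t,x)-\Phi\big(v(t,x),\ \kappa_\alpha e^t\,r(x)^{-p}\big)\Big|.$$
For every $\alpha_0\in(0,1)$,
$$\lim_{t\to\infty}\ \sup_{\alpha_0\le\alpha<1}\mathcal E(\alpha,t)=0,\qquad\text{and}\qquad\lim_{\alpha\to1}\ \sup_{t\ge0}\mathcal E(\alpha,t)=0 .$$

For $h\in(0,1)$, let $\Gamma_h(t)=\{x:u_\alpha(t,x)=h\}$ and $s_h=\Theta^{-1}(h)$. Put
$$T=\tau+(n+2)\log(2\tau)-\log\kappa_*,\qquad R_h(t)=\big(\kappa_\alpha e^{t-s_h}\big)^{1/p}.$$
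Let $\Sigma(\rho)=\{x:\ell(x-x_\alpha)=\rho\}$, and let $d_H$ be the Hausdorff distance. For $s<s_h$, define $z_h(s)$ by $W(s,z_h(s))=h$. By (1) and Lemma 6, $z_h$ is continuous, $z_h(-\infty)=U^{-1}(h)$, and $z_h(s)\to+\infty$ as $s\uparrow s_h$.

**Theorem 2 (the transition).** Fix $h\in(0,1)$ and $\delta>0$.

(a) As $\alpha\to1$, uniformly in $t\ge0$,
$$\|u_\alpha(t)-v(t)\|_\infty=\Theta(t-T)+o(1).$$

(b) Let $\alpha\to1$ and $t\to\infty$ with $t\le T+s_h-\delta$. Uniformly for $x\in\Gamma_h(t)$,
$$\ell(x)=m(t)+O(1),\qquad U^{-1}(v(t,x))=z_h(t-T)+o(1).$$

(c) For $\alpha$ close to $1$ and all $t\ge T+s_h+\delta$,
$$d_H\big(\Gamma_h(t),\Sigma(R_h(t))\big)\le Ce^{-(t-T)/(2d+4)},$$
with $C$ independent of $\alpha$ and $t$.

Thus the logarithmic delay survives beyond time $\tau$, and the transition takes a time of order one. The level $h$ leaves the classical front at time $T+s_h+o(1)$. For example, for step data and $f=u-u^2$,
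$$T=\tau+2\log(2\tau),\qquad \|u_\alpha(t)-v(t)\|_\infty=\frac1{1+e^{T-t}}+o(1).$$

Suppose that $v-U(r-m(t)-\zeta(x/|x|))\to0$ uniformly, for a bounded function $\zeta$. This holds in the step case [1], and for $f=u-u^2$ when $u_0=1$ near the origin [15]. Then (b) becomes
$$\ell(x)=m(t)+\zeta(x/|x|)+z_h(t-T)+o(1).$$

**Theorem 3 (fixed order).** Fix $\alpha,h\in(0,1)$, and let $t\to\infty$.

(a) If $\alpha>\frac12$, then $d_H(\Gamma_h(t),\Sigma(R_h(t)))=O(e^{-\eta t})$ for every $\eta<(2\alpha-1)/p$.

(b) In the compact case, for every $\alpha\in(0,1)$, there are $\eta>0$ and radii $\rho_h(t)=R_h(t)(1+O(e^{-\eta t}))$ such that
$$d_H\big(\Gamma_h(t),\Sigma(\rho_h(t))\big)=O(e^{-\eta t}).$$

Part (a) has the same additive precision as Bramson's theorem. For $\alpha\le\frac12$ we determine the shape and the centre, but not the lower-order terms of the radius.

**Method.** The mass that reaches $x$ by one jump of length at least of order $|x|$ is treated as a source for the ODE $\dot u=f(u)$. This is an analytic form of the one-big-jump principle for branching processes [6]. We compare $u$ with the sum of $v$ and the resulting profile, using a barrier that is uniform in $\alpha$. A tail coefficient analogous to $\kappa_\alpha$ appears, for convolution equations, in [11].

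## 3. Preliminaries

In Sections 3–6, $\alpha\in[\alpha_0,1)$. Constants may depend on $d,f,u_0,\alpha_0$ and on fixed parameters such as $h,\delta,\gamma$. They never depend on $\alpha,t,x$. We write
$$b=b(t,x)=\kappa_\alpha e^tr^{-p}.$$

### Known results used

The solution $u$ is continuous up to $t=0$, is classical for $t>0$, takes values in $[0,1]$ and obeys the comparison principle [18, §2].

Let $P_t$ be the kernel of $e^{tL}$. It is radially decreasing, and Lévy's truncation inequality gives $\int_{|z|>\rho}P_t\le Ct\rho^{-2\alpha}$. We have $P_t*u_0\le u\le e^tP_t*u_0$. Hence $u$, like $v$, has the same limits at infinity as $u_0$, locally uniformly in $t$.

For $v$ we use the following theorem [1, 5, 7]; see also [9, §4]. Let $t_j\to\infty$ and $z_j=r(x_j)-m(t_j)$.

* **(K1)** If $z_j\to+\infty$, then $v(t_j,x_j)\to0$. If $z_j\to-\infty$, then $v(t_j,x_j)\to1$.
* **(K2)** If $z_j$ is bounded, then along a subsequence $v(t_j+s,x_j+y)\to U(y\cdot\mathbf e-2s+z_0)$ locally uniformly. Here $z_0\in\mathbb R$ and $\mathbf e=\lim x_j/|x_j|$.

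We also use the standard bound $U(z)\le C_\mu e^{-\mu z}$ for $0<\mu<1$.

### Elementary facts

The weight $r\ge1$ is convex and $1$-Lipschitz, and $|\nabla^2r|\le C/r$.

Extend $f$ to $[1,2]$ by its tangent line. Then $f'\le1$, and
$$|f(y+y')-f(y)-f(y')|\le Cyy'\qquad(y,y'\in[0,1]).\tag{3}$$
The identity $bG''=G'\,(f'(G)-1)$ and its derivative give
$$0<G'\le1,\qquad 1-G'(b)\le C\min(1,b),\qquad b|G''(b)|+b^2|G'''(b)|\le C.\tag{4}$$

**Maximum principle.** Let $Z$ be continuous, with $Z(0)\le0$ and $\limsup_{|x|\to\infty}Z\le0$ locally uniformly in $t$. Suppose that $Z_t\le\mathcal AZ+Z$ at every point where $Z>0$. The operator $\mathcal A$ may depend on the point; we only require $\mathcal AZ\le0$ at a positive global maximum in $x$. Then $Z\le0$. Indeed, for any $\delta>0$, these conditions are contradictory at a first zero of $Z-\delta e^{2t}$.

**Lemma 1.** If $\ell(x')\ge\ell(x)+2r_0$, then $u(t,x')\le u(t,x)$.

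*Proof.* In the step case, $u_0(\cdot+s)\le u_0$ for $s\ge2r_0$, and comparison applies.

In the compact case we use the reflection argument associated with Jones's theorem [13], applied to odd functions as in [12]. Let $H$ be the half-space of points closer to $x$ than to $x'$, and let $\sigma$ be the reflection in $\partial H$. The origin lies in $H$, at distance $(|x'|^2-|x|^2)/(2|x'-x|)\ge r_0$ from $\partial H$.

So $D=u-u\circ\sigma$ is odd under $\sigma$, and $D(0)\ge0$ in $H$. It solves $D_t=LD+VD$ with $V$ bounded and even. On odd functions, $e^{tL}$ acts in $H$ through the kernel $P_t(y-y')-P_t(y-\sigma y')\ge0$. Multiply $D$ by $e^{Ct}$ to make the potential nonnegative, and iterate Duhamel's formula. This gives $D\ge0$ in $H$. ∎

**Lemma 2.** $u\le Ce^tr^{-p}$.

*Proof.* The barrier is of the type used in [2]. Let $\phi=\max(1,\ell)^{-p}$. We claim that $L\phi\le C\phi$ where $\ell>1$. Jumps with $|z|\le\ell/2$ contribute at most $C\ell^{-p-2\alpha}$, by Taylor's formula for the majorant $\ell^{-p}$. Longer jumps contribute at most $C\ell^{-p}\int\phi$ in the compact case, and at most $C\ell^{-2\alpha}$ in the step case.

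Let $\rho(t)$ solve $p\rho'/\rho=1+C\rho^{-2\alpha}$ with $\rho(0)=r_0$. Then $\rho\ge e^{t/p}$, and therefore $\rho^p\le Ce^t$. The function $\bar u=\phi(x/\rho(t))$ satisfies $\bar u_t\ge L\bar u+\bar u$ wherever $\bar u<1$. Apply the maximum principle to $u-\bar u$. ∎

It follows that
$$\hat u\le Cr^{-p}\log(2r),\qquad c\varepsilon\le\kappa_\alpha\le C\varepsilon,\tag{5}$$
where the lower bound in the compact case uses $\int\hat u\ge\int u_0$. In that case Lemma 2 and $u\le1$ also give $\int u(t)\le Ce^{dt/p}$.

Choose $\nu\in(0,\frac12)$ with $u_0\in C^{2\nu}$, and put $\omega(t)=1+t^{-1+\nu/2}$.

**Lemma 3.** We have
$$\|v(t)\|_{C^{2+\nu}(B_1(x))}\le C\omega(t)\min(1,e^{2t-r}),\qquad v\le Ce^{-(r-m(t))/4}.$$

*Proof.* Comparison with planar exponentials gives $v\le Ce^{2t-r}$. The first bound then follows from the parabolic Schauder estimates. The second follows as well for bounded times.

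For large $t$, put $\delta=v(t,x)$. Choose $h_0>0$ with $f(y)\ge\frac34y$ on $[0,h_0]$. Let $\varphi$ be the principal Dirichlet eigenfunction of a ball with eigenvalue $\frac14$, normalized by $\max\varphi=\varphi(0)=1$. By Harnack's inequality, $v(t+1,x+\cdot)\ge c\delta\varphi$, with $c\le h_0$.

The subsolution $c\delta e^{s/2}\varphi$ shows that $v(t+1+s,x)\ge h_0$ for $s=2\log(h_0/(c\delta))$. By (K1),
$$r\le m(t+1+s)+C\le m(t)+4\log(1/\delta)+C.\qquad∎$$

### Splitting the operator

We have
$$\int_{|z|>\rho}J\le C\varepsilon\rho^{-2\alpha},\qquad\int_{|z|<\rho}|z|^2J\le C\rho^{2-2\alpha},\qquad\frac12\int_{|z|<1}z_1^2J=1+O(\varepsilon),$$
and $\int_{|z|<1}|z|^{2+\nu}J\le C\varepsilon$. Let $L_1$ be $L$ with jumps restricted to $|z|<1$. Then, at the point $x$,
$$|L_1\phi|\le C\sup_{B_1(x)}|\nabla^2\phi|,\qquad|(L_1-\Delta)\phi|\le C\varepsilon\|\phi\|_{C^{2+\nu}(B_1(x))},\qquad|(L-L_1)\phi|\le C\varepsilon\|\phi\|_\infty.\tag{6}$$

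Fix a smooth radial cutoff $\chi$ with $\mathbf 1_{B_{1/4}}\le\chi\le\mathbf 1_{B_{1/2}}$. Define
$$\mathcal K(x,y)=\Big(1-\chi\Big(\frac{y-x}{r(x)}\Big)\Big)J(y-x),\qquad\mathcal L\phi(x)=L\phi(x)-\int\mathcal K(x,y)\phi(y)\,dy.$$
Equivalently,
$$\mathcal L\phi(x)=\mathrm{p.v.}\!\int\chi(z/r)\,(\phi(x+z)-\phi(x))J(z)\,dz-\phi(x)\int\mathcal K(x,y)\,dy.$$
So $\mathcal L$, like $L$ and $L_1$, is admissible in the maximum principle. Moreover,
$$|\mathcal L\phi|\le Cr^{-2\alpha}\sup_{B_{r/2}(x)}\big(|\phi|+r^2|\nabla^2\phi|\big),\qquad|(\mathcal L-L_1)\phi|\le C\varepsilon\sup_{B_{r/2}(x)}|\phi|\quad\text{if }r\ge4.\tag{7}$$

The kernel satisfies
$$|\nabla^i_{x,y}\mathcal K|\le C\varepsilon\,r^{-i}(r+|x-y|)^{-d-2\alpha}\qquad(i=0,1,2).\tag{8}$$
Interpolation gives, for $0<\gamma\le2$,
$$\big|\mathcal K(x,y)-\mathcal K(x,y_0)-\mathbf 1_{\gamma>1}\nabla_y\mathcal K(x,y_0)\cdot(y-y_0)\big|\le C\varepsilon\,r^{-d-2\alpha-\gamma}|y-y_0|^\gamma.\tag{9}$$

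## 4. The main estimate

Define
$$F(t,x)=\int\mathcal K(x,y)u(t,y)\,dy,\qquad a(t,x)=\int_0^te^{t-s}F(s,x)\,ds,\qquad g=G(a).$$
By (8) and Lemma 2, for $i\le2$,
$$0\le F\le C\varepsilon,\qquad|\nabla^iF|\le C\varepsilon e^{nt/p}r^{-p-i},\qquad|\nabla^ia|\le Cb\,r^{-i}.\tag{10}$$
Since $a\ge0$, Taylor's formula gives $s|\nabla a|\le a+Cs^2br^{-2}$ for $0\le s\le r/2$. Optimizing in $s$ and using $a\le Cb$, we get $|\nabla a|^2\le Cab\,r^{-2}$. With (4), this yields
$$g+r^2|\nabla^2g|\le Cb.\tag{11}$$

**Proposition 4.** There is $\lambda\in(0,\frac14]$ such that, for all $t\ge0$ and $x\in\mathbb R^d$,
$$|u-v-g|\le C\,\frac{\varepsilon e^t}{(1+t)^p}\,e^{-\lambda(r-m(t))}+C(1+t)\,b\,r^{-2\alpha}.$$

*Proof.* Put $w=u-v-g$ and
$$\psi_1=\frac{\varepsilon e^t\,e^{-\lambda(r-2t)}}{(t_0+t)^{p+\lambda(d+2)/2}},\qquad\psi_2=\Big(1+\int_0^t\omega\Big)\,b\,r^{-2\alpha},\qquad S=\omega\,b\,r^{-2\alpha}.$$
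The functions $\psi_1,\psi_2$ are comparable to the two terms in the statement, and $(\partial_t-1)\psi_2=S$.

Convexity of $r$ gives
$$L_1\psi_1\le\psi_1\int_{|z|<1}\big(\cosh(\lambda\nabla r\cdot z)-1\big)J(z)\,dz\le C\lambda^2\psi_1.$$
Fix $\lambda$ small, and then $t_0\ge1$ large, so that
$$(\partial_t-L_1-1)\psi_1\ge\lambda\psi_1.\tag{12}$$
For each $C'$ there is $c>0$ such that
$$\psi_1\ge c\,\varepsilon e^{t+\lambda t/2}\qquad\text{when }r\le t+C'.\tag{13}$$

Let $\Lambda\ge4$, to be chosen below. In the *inner zone* $r\le\Lambda e^{t/(d+4)}$, put $\mathcal A=L_1$. In the complementary *outer zone*, put $\mathcal A=\mathcal L$.

*Step 1: the equation for $w$.* We have $g_t=f(g)+G'(a)F$. Write $f(u)-f(v+g)=Vw$, with $V\le1$. By (3),
$$w_t=Lu-\Delta v-G'(a)F+Vw+O(vg).$$
We have $vg\le Cvb\le C\psi_1$. This follows from Lemma 3 if $r\ge t$, and from (13) if $r\le t$.

In the inner zone,
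$$w_t-L_1w-Vw=(L-L_1)u+(L_1-\Delta)v-G'(a)F+L_1g+O(\psi_1).$$
By (6), (10) and Lemma 3, the first three terms on the right are $O(\varepsilon\omega)$. In this zone $\varepsilon\omega\le C\Lambda^{d+4}S$, because $p+2\alpha\le d+4$. By (11), $|L_1g|\le Cbr^{-2}\le CS$.

In the outer zone we use $Lu=\mathcal Lu+F$, which gives
$$w_t-\mathcal Lw-Vw=(\mathcal L-\Delta)v+\mathcal Lg+(1-G'(a))F+O(\psi_1).$$
By (6), (7) and Lemma 3, the first term is $O(\varepsilon\omega e^{2t-r/2})$. This is $O(S)$ because $e^t\le r^{d+4}$. The second term is $O(S)$ by (7) and (11). For the third, (4) and (10) give
$$(1-G'(a))F\le Ca^{2\alpha/p}\,\varepsilon e^{nt/p}r^{-p}\le C\varepsilon e^tr^{-p-2\alpha}\le CS.$$
Hence, everywhere,
$$|w_t-\mathcal Aw-Vw|\le C_\Lambda(\psi_1+S).\tag{14}$$

*Step 2: the barrier.* In the inner zone,
$$|L_1\psi_2|\le C(1+t)r^{-2}\,b\,r^{-2\alpha}\le\tfrac12S+C_1\psi_1,$$
with $C_1$ independent of $\Lambda$. Indeed, either $C(1+t)r^{-2}\le\frac12$, or $r\le t+C'$ and (13) applies.

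In the outer zone, (7) gives
$$|\mathcal L\psi_2|\le C(1+t)r^{-2\alpha}S,\qquad|(\mathcal L-L_1)\psi_1|\le C\varepsilon e^{t+2\lambda t-\lambda r/2}\le Cr^{2d+8}e^{-\lambda r/2}S.$$
Both coefficients of $S$ tend to $0$ uniformly in that zone as $\Lambda\to\infty$.

Put $\Psi=\lambda^{-1}(C_1+1)\psi_1+\psi_2$, and then fix $\Lambda$ large. By (12), in both zones,
$$(\partial_t-\mathcal A-1)\Psi\ge\psi_1+\tfrac12S.\tag{15}$$

*Step 3: comparison.* Let $Z=\pm w-C\Psi$, with $C$ large. Where $Z>0$ we have $\pm Vw\le\pm w$, so (14) and (15) give $Z_t\le\mathcal AZ+Z$.

Initially $w=0$. At infinity $u-v\to0$, and $g\to0$ as $r\to\infty$. Where $r=1$ we have $g\le C\psi_2$, which covers $x\to-\infty$ in the step case. The maximum principle gives $|w|\le C\Psi$. ∎

In particular, for each $t_1$,
$$\sup_{t\le t_1}\|u_\alpha(t)-v(t)\|_\infty\le C(t_1)\,\varepsilon.\tag{16}$$
With (5) and dominated convergence, this shows that $\kappa_\alpha/\varepsilon\to\kappa_*$ as $\alpha\to1$.

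**Proposition 5.** Let $0<\gamma<2\alpha_0$. Put $x_*=0$ if $\gamma\le1$, and $x_*=x_\alpha$ if $\gamma>1$. Then $|x_*|\le C$, and for $t\ge0$ and $r\ge C$,
$$\Big|u-v-G\Big(\frac{\kappa_\alpha e^t}{|x-x_*|^p}\Big)\Big|\le C\,\frac{\varepsilon e^t}{(1+t)^p}\,e^{-\lambda(r-m(t))}+Cb\Big(\frac{1+t}{r^{2\alpha}}+\frac1{r^\gamma}+e^{-2\alpha t/p}\Big).\tag{17}$$

*Proof.* Let $k(x)=\int\mathcal K(x,y)\hat u(y)\,dy$. By (10), $|a-e^tk|\le Cb\,e^{-2\alpha t/p}$. Since $G'\le1$, it remains to prove
$$\big|k(x)-\kappa_\alpha|x-x_*|^{-p}\big|\le C\varepsilon r^{-p-\gamma}.$$

*Compact case.* By (5), $\int(1+|y|)^\gamma\hat u\le C$, so $|x_*|\le C$. For large $r$ we have $\mathcal K(x,x_*)=J(x-x_*)$. Integrate (9), with $y_0=x_*$, against $\hat u$. If $\gamma>1$, the linear term vanishes because $x_*$ is the barycentre of $\hat u$.

*Step case.* For $y\le-2r_0$ we have $1-u\le P_t*(1-u_0)\le Ct|y|^{-2\alpha}$. With (5), this shows that $|x_*|\le C$ and that $q=\hat u-\mathbf 1_{y<x_*}$ satisfies $\int(1+|y|)^{\gamma-1}|q|\le C$. For large $x$,
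$$k(x)=\kappa_\alpha(x-x_*)^{-2\alpha}+\int\mathcal K(x,y)q(y)\,dy.$$
If $\gamma\le1$, use $\mathcal K\le C\varepsilon r^{-p-\gamma}(1+|y|)^{\gamma-1}$, which follows from (8). If $\gamma>1$, use $\int q=0$ and (9) with exponent $\gamma-1$. ∎

## 5. Proof of Theorem 1

**Lemma 6.** Problem (1) has a unique solution with values in $(0,1)$. It satisfies $W_z<0$ and, for every $\mu\in(0,1)$,
$$0\le U(z)+\Theta(s)-W(s,z)\le C_\mu e^{s-\mu z}.\tag{18}$$

*Proof.* The function $\max(U,\Theta)$ is a subsolution. By concavity, $U+\Theta$ is a supersolution. The solutions starting from $\max(U,\Theta(s_0))$ at time $s_0$ therefore increase, as $s_0\to-\infty$, to a solution $W$ of (1). It is nonincreasing in $z$, with limits $1$ and $\Theta(s)$. The strong maximum principle gives $W_z<0$.

The operator $\mathcal P=\partial_s-\partial_{zz}-2\partial_z-1$ multiplies $e^{ks-\mu z}$ by $k-(1-\mu)^2$. The difference $D$ of two solutions satisfies
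$$|D|\le\min(U,\Theta)\le\sqrt{U\Theta}\le Ce^{s/2-z/3}.$$
Since $f'\le1$, comparison from time $s_0$ gives $|D|\le Ce^{s_0/2}e^{4(s-s_0)/9}e^{-z/3}$. This tends to $0$ as $s_0\to-\infty$, which proves uniqueness.

Similarly, $Z=U+\Theta-W$ satisfies $0\le Z\le\min(U,\Theta)$. By (3), $\mathcal PZ\le CU\Theta\le C_\mu e^{s-\mu z}$. Hence
$$Z\le C_\mu e^{s-\mu z}+Ce^{s_0/2}e^{4(s-s_0)/9}e^{-z/3}.$$
Letting $s_0\to-\infty$ gives (18). ∎

The second limit in Theorem 1 follows from the first, together with (2) and (16).

For the first limit, take any sequence $(\alpha_j,t_j,x_j)$ with $t_j\to\infty$. It suffices to show that $u-\Phi(v,b)\to0$ along a subsequence. Put
$$R=(\kappa_\alpha e^t)^{1/p},\qquad\beta=\Big(\frac R{2t}\Big)^p,\qquad z_j=r(x_j)-m(t_j).$$
We may assume that $\alpha_j$ converges, that $\beta_j\to\beta_\infty\in[0,\infty]$, and that $z_j\to z_\infty\in[-\infty,\infty]$. We use (17) with $\gamma=\alpha_0$, so $x_*=0$.

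**Case 1: $\beta_\infty=\infty$.** Then $R/t\to\infty$. Also $tR^{-2\alpha}\to0$: this follows from $R\ge t$ if $\alpha_j\to1$, and otherwise $R$ is exponentially large in $t$.

Fix $\delta>0$. On $\{r\ge\delta R\}$, both $v$ and the right side of (17) tend to $0$ uniformly. By (2), $u-\Phi(v,b)\to0$ there. On $\{r\le\delta R\}$, Lemma 1 and (2) place both $u$ and $\Phi(v,b)$ in $[G((2\delta)^{-p})-o(1),1]$. Let $\delta\to0$.

**Case 2: $\beta_\infty<\infty$.** By (5), $\alpha_j\to1$. At times $t_j+O(1)$, estimate (17) gives, uniformly on $\{r\ge t\}$,
$$|u-v-G(b)|\le C\beta e^{-\lambda(r-m(t))}+o(1).\tag{19}$$

*(i) Either $z_\infty=+\infty$, or $z_\infty$ is finite and $\beta_\infty=0$.* The right side of (19) tends to $0$, and so does $v$ or $b$. The claim follows from (2).

*(ii) $z_\infty$ is finite and $\beta_\infty=e^{s_0}>0$.* Take $\mathbf e$ and $z_0$ from (K2). Locally uniformly,
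$$b(t_j+s,x_j+y)\to e^{s_0+s},\qquad r(x_j+y)-m(t_j+s)\to z_\infty+y\cdot\mathbf e-2s.$$
The function $\widetilde W(s,y)=W(s_0+s,\ y\cdot\mathbf e-2s+z_0)$ solves the classical equation and is bounded in $C^{2+\nu}$. Put
$$D_j(s,y)=u_{\alpha_j}(t_j+s,x_j+y)-\widetilde W(s,y).$$
By (6), $\partial_sD_j=LD_j+V_jD_j+O(\varepsilon_j)$, with $V_j\le1$. Thus, for every $s_1>0$,
$$|D_j(0,0)|\le e^{s_1}\int P_{s_1}(y)\,|D_j(-s_1,y)|\,dy+Ce^{s_1}\varepsilon_j.$$
By (18) and (19), locally uniformly in $y$,
$$|D_j(-s_1,y)|\le C'e^{-s_1-\lambda(y\cdot\mathbf e+2s_1)}+o(1),$$
with $C'$ independent of $s_1$. Moreover $|D_j|\le1$, and the probability densities $P_{s_1}$ converge weakly to the Gaussian kernel as $\alpha_j\to1$. Hence
$$\limsup_j|D_j(0,0)|\le C'e^{-(2\lambda-\lambda^2)s_1}.$$
Letting $s_1\to\infty$ gives $u_{\alpha_j}(t_j,x_j)\to W(s_0,z_0)=\lim\Phi(v,b)$.

*(iii) $z_\infty=-\infty$.* By (K1) and (2), $\Phi(v,b)\to1$. Fix $A>0$ and choose $x_j'$ with $r(x_j')=m(t_j)-A$. Lemma 1 and cases (i)–(ii) give
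$$u(t_j,x_j)\ge u(t_j,x_j')\ge v(t_j,x_j')-o(1).$$
By (K1), $\liminf_jv(t_j,x'_j)\to1$ as $A\to\infty$. So $u(t_j,x_j)\to1$. ∎

## 6. Proofs of Theorem 2 and Theorem 3(a)

The function $\beta(t)=\kappa_\alpha e^t(2t)^{-p}$ increases for $t\ge p$. As $\alpha\to1$, we have $\kappa_\alpha/\varepsilon\to\kappa_*$, $T/\tau\to1$ and $\tau^{2\varepsilon}\to1$. Hence $\beta(T+s)\to e^s$ locally uniformly in $s$. By monotonicity,
$$\beta(t)\to e^s\quad\text{whenever }\alpha\to1,\ t\to\infty,\ t-T\to s\in[-\infty,\infty].\tag{20}$$

**Proof of Theorem 2(a).** Bounded times are covered by (16). So consider a sequence as in (20). By Theorem 1, it suffices to prove $\sup_x(\Phi(v,b)-v)\to\Theta(s)$. By (2),
$$0\le\Phi(v,b)-v\le\min(1-v,G(b)).$$
On $\{r\le m(t)-\sqrt t\}$ we have $1-v\to0$. On the complement, $b\le(1+o(1))\beta$. This gives the upper bound. At $r=m(t)+\sqrt t$ we have $v\to0$ and $b/\beta\to1$, which gives the lower bound. ∎

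**Proof of Theorem 2(b).** Take a sequence as in (20) with $s\le s_h-\delta$, and points $x_j\in\Gamma_h(t_j)$. If $z_j\to-\infty$ along a subsequence, then $u\to1$ by Theorem 1. If $z_j\to+\infty$, then $\limsup u\le\Theta(s)<h$. Both are impossible, so $z_j$ is bounded.

Therefore $b\to e^s$, and by (K2) $v\to U(z_0)$ along a subsequence. Theorem 1 gives $h=\Phi(U(z_0),e^s)$, that is, $z_0=z_h(s)$. ∎

**Lemma 7.** Let $1<\gamma<2\alpha_0$ and $\delta'>0$. If $t\ge C$ and $R_h(t)\ge(2+\delta')t$, then
$$d_H\big(\Gamma_h(t),\Sigma(R_h)\big)\le C\big(tR_h^{1-2\alpha}+R_h^{1-\gamma}\big).$$

*Proof.* Put $E=tR_h^{-2\alpha}+R_h^{-\gamma}$, which is small when $t$ is large. Choose $\theta<1$ with $\theta(2+\delta')>2$.

On $\{r\ge\theta R_h\}$ we have $r-m(t)\ge cR_h$ and $b\le C$. Also $\varepsilon e^t\le CR_h^p$ and $e^{-2\alpha t/p}\le CR_h^{-2\alpha}$. So Lemma 3 and (17) give, on this set,
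$$u=\Theta\Big(s_h-p\log\frac{|x-x_\alpha|}{R_h}\Big)+O(E).$$
Since $\Theta'(s_h)=f(h)>0$, on this set we have $u<h$ where $|x-x_\alpha|\ge R_h(1+CE)$, and $u>h$ where $|x-x_\alpha|\le R_h(1-CE)$. By Lemma 1, $u>h$ also on $\{r\le\theta R_h\}$.

Thus $\Gamma_h(t)$ lies between these two radii. By continuity it meets every radial segment joining them. ∎

**Proof of Theorem 3(a).** Apply Lemma 7 with $\alpha_0=\alpha$ and $\gamma$ close to $2\alpha$. ∎

**Proof of Theorem 2(c).** We have $R_h/(2t)=(\beta e^{-s_h})^{1/p}$. By (20) and the monotonicity of $\beta$, Lemma 7 applies for all $t\ge T+s_h+\delta$ once $\alpha$ is close to $1$.

Take $\alpha_0=\frac78$ and $\gamma=\frac32$, and put $s=t-T$. Since $R_h\ge cTe^{s/p}$, the error is at most
$$C(1+|s|)\,T^{2\varepsilon}e^{-(2\alpha-1)s/p}+Ce^{-s/(2p)}\le Ce^{-s/(2d+4)}.\qquad∎$$

## 7. Proof of Theorem 3(b)

We are in the compact case with $\alpha$ fixed, and constants may now depend on $\alpha$. The exponent $\eta>0$ may be decreased finitely many times.

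Let $\sigma$ be an isometry of $\mathbb R^d$ with $|\sigma(0)|\le1$, and put $D(t,x)=u(t,\sigma x)-u(t,x)$. All estimates below are uniform in $\sigma$. We have $|D|\le1$ and $\int D\,dx=0$, and
$$D_t=\mathcal LD+VD+F_D,\qquad F_D=\int\mathcal K(x,y)D(t,y)\,dy,\qquad V=\int_0^1f'(u+\vartheta D)\,d\vartheta\le1.$$

**Step 1: $|D|\le Ce^tr^{-p-1}$.** Suppose that $|D|\le Ce^tr^{-p-\gamma}$ for some $\gamma\in[0,1]$. By Lemma 2 this holds for $\gamma=0$. Using also $|D|\le1$, we get
$$\int r^{\gamma+\alpha}|D|\,dx\le Ce^{t(d+\gamma+\alpha)/(p+\gamma)}\le Ce^{(1-\eta)t}.\tag{21}$$
Let $\gamma'=\min(1,\gamma+\alpha)$. By (9) and $\int D=0$, we have $|F_D|\le Ce^{(1-\eta)t}r^{-p-\gamma'}$.

Consider $\Psi=A(t)e^tr^{-p-\gamma'}$ with $A\ge1$. Where $\Psi<1$ we have $r\ge e^{t/(p+1)}$. There, by (7), $|\mathcal L\Psi|+|F_D|\le C_2e^{-\eta t}\Psi$. Let $A'=C_2e^{-\eta t}A$, with $A(0)$ so large that $|D(0)|\le\Psi(0)$. Then $A$ is bounded.

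The inequality $\pm D>\Psi$ forces $\Psi<1$, so the maximum principle gives $|D|\le\Psi$. After finitely many iterations we reach $\gamma=1$.

**Step 2: the leading term of $D$.** Put
$$\mu(t)=\int yD(t,y)\,dy,\qquad M(t)=\int_0^te^{-s}\mu(s)\,ds,\qquad N(x)=p\,c_\alpha\,x\,r^{-p-2}.$$
For $|x|\ge2$ we have $N(x)=\nabla_y\mathcal K(x,0)$. By (21) with $\gamma=1$, and (9) with exponent $1+\alpha$,
$$|\mu(t)|\le Ce^{(1-\eta)t},\qquad|F_D-N\cdot\mu|\le Ce^tr^{-p-1-\alpha}.\tag{22}$$

Define $D_0=e^tG'(b)\,N\cdot M$. Since $G'+bG''=f'(G)G'$,
$$\partial_tD_0=f'(G(b))D_0+G'(b)\,N\cdot\mu.$$
By (4) and (7), $|D_0|\le Ce^tr^{-p-1}$ and $|\mathcal LD_0|\le Ce^tr^{-p-1-2\alpha}$. The difference $Z=D-D_0$ satisfies
$$Z_t-\mathcal LZ-VZ=\mathcal LD_0+(F_D-N\cdot\mu)+(1-G'(b))\,N\cdot\mu+\big(V-f'(G(b))\big)D_0.\tag{23}$$

Take $\eta\le\alpha/(2p)$, and put
$$Y=e^{(1-\eta)t}r^{-p},\qquad\theta=\frac\alpha p,\qquad\Psi=Y^\theta e^tr^{-p-1}=e^{t+\theta(1-\eta)t}r^{-p-1-\alpha}.$$
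In the zone $\{Y\le\delta_0\}$ we have $r\ge\delta_0^{-1/p}e^{t/(2p)}$. For small $\delta_0$, (7) gives there
$$(\partial_t-\mathcal L-1)\Psi\ge\tfrac\theta4\Psi.$$
In the same zone, Lemma 3, estimate (17) with $\gamma=\alpha_0=\alpha$, and Step 1 give
$$|u-G(b)|+|D|\le CY.\tag{24}$$

Each term on the right of (23) is $O(\Psi)$ in this zone:

* the first two, by the bound on $\mathcal LD_0$ and (22);
* the third, because $1-G'(b)\le Cb^\theta$;
* the fourth, because (24) gives $|V-f'(G(b))|\le CY\le CY^\theta$.

Where $Y\ge\delta_0$, we have directly $|Z|\le Ce^tr^{-p-1}\le C\Psi$. Finally, $Z(0)=D(0)$ has compact support. The maximum principle therefore gives $|Z|\le C\Psi$ everywhere.

**Step 3: the centre.** Take $\sigma=-\mathrm{id}$ in (21), with $\gamma=1$. This shows that $\lim_{\rho\to\infty}\int_{|y|<\rho}y\,u(t,y)\,dy$ exists, and that the truncated integrals are $O(e^{(1-\eta)t})$ uniformly in $\rho$. So $x_\alpha$ is well defined.

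For fixed $t$, moving the centre of the ball by a bounded amount changes the truncated integral by $O(\rho^{d-p})$, which tends to $0$. Consequently $x_\alpha$ moves with $u_0$ under isometries, and a change of variables gives
$$M(\infty)=\Big(\int\hat u\Big)\,(\sigma^{-1}x_\alpha-x_\alpha).$$

Translate $u_0$ so that $x_\alpha=0$. By (22), $M(t)=M(\infty)+O(e^{-\eta t})$. Since $bG'(b)=f(G(b))$, Step 2 yields, after decreasing $\eta$,
$$u(t,\sigma x)-u(t,x)=p\,f(G(b))\,\frac{x\cdot\sigma^{-1}(0)}{|x|^2}+O\Big(\frac{e^{-\eta t}}{R_h}\Big)\qquad\text{for }\tfrac12R_h\le|x|\le2R_h.\tag{25}$$
On this annulus $f(G(b))\ge c>0$.

**Step 4: conclusion.** By (24) and Lemma 1, for large $t$ the set $\Gamma_h(t)$ meets every ray from the origin, and it lies in $\{\,||x|/R_h-1|\le Ce^{-\eta t}\}$.

Let $x,x'\in\Gamma_h(t)$ with $|x'|=|x|+s$ and $s\ge0$. Put $k=\max(1,\lceil s\rceil)$. Choose points $y_0=x,y_1,\dots,y_k=x'$ with $|y_{i+1}|=|y_i|+s/k$. For suitable orthogonal matrices $Q_i$, the isometry
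$$\sigma_i(y)=Q_i\Big(y+\frac sk\,\frac{y_i}{|y_i|}\Big)$$
sends $y_i$ to $y_{i+1}$, and $|\sigma_i(0)|\le1$. By (25),
$$u(t,y_{i+1})-u(t,y_i)\le\frac{-c\,s/k+Ce^{-\eta t}}{R_h}.$$
The left sides sum to $0$, so $s/k\le Ce^{-\eta t}$. If $k\ge2$ then $s/k\ge\frac12$, which is impossible for large $t$. Hence $k=1$ and $s\le Ce^{-\eta t}$.

Taking $\rho_h(t)=\min_{x\in\Gamma_h(t)}|x|$ completes the proof. ∎
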